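\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title{Determinacy and the weak partition property at $\Theta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\LSA}{\mathsf{LSA}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\om}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{\upharpoonright}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Lim}{\operatorname{Lim}}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
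\newtheorem{ques}[thm]{Question}
\swapnumbers
\newtheorem{claim}{Claim}

\begin{document}

\begin{abstract}
We show that $\ZF+\DC+\AD_\RR$ is consistent with $\Theta$ being a weak
partition cardinal, relative to a Woodin limit of Woodin cardinals. In fact,
under the Largest Suslin Axiom this theory holds in an inner model containing
the reals. In that model $\Theta$ also has the strong partition property for
$\Theta$-Borel colourings.
\end{abstract}
\maketitle

\section{Introduction}

Assume $\AD$, and let $\Theta$ be the least nonzero ordinal which is not an
image of $\RR$. Then $\Theta$ is a limit of cardinals satisfying partition
relations with infinite exponent. We consider the problem of whether $\Theta$
itself can be such a cardinal, over the usual base theory $\ZF+\DC$. We will
show that it is consistent that $\Theta\to(\Theta)^\gamma$ for every
$\gamma<\Theta$, even when the colours are arbitrary sets of reals. At exponent
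$\Theta$ we obtain homogeneous sets for all $\Theta$-Borel colourings. We do not
obtain them for all colourings; see Remark \ref{rem:limits}.

Martin proved from $\AD$ that $\om_1$ is a strong partition cardinal, and
Jackson extended this to all the odd projective ordinals (see \cite{J}).
Kechris, Kleinberg, Moschovakis and Woodin \cite{KKMW} showed that the strong
partition cardinals are cofinal in $\Theta$. By Kechris and Woodin \cite{KW},
this statement is equivalent to $\AD$ in $L(\RR)$. These proofs of partition
properties code the cardinal by reals, so they do not apply to $\Theta$, and in
$L(\RR)$ even $\Theta\to(\Theta)^2$ fails. In much stronger models of
determinacy $\Theta$ can be measurable; see Atmai and Sargsyan \cite{AS}.
Recently, Goldberg and Sargsyan \cite{GS} showed that $\Theta$ and all its
finite successors are measurable in the minimal Nairian models of Blue, Larson
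and Sargsyan \cite{BLS}. We know of no result in the literature giving a
partition relation at $\Theta$ with an uncountable exponent.

We use the following terminology. For ordinals $\gamma\leq\kappa$ and
$H\sub\kappa$, $[H]^\gamma$ is the set of subsets of $H$ of ordertype $\gamma$.
For a set $Y$,
\[ \kappa\to(\kappa)^\gamma_Y \]
means that every $c\colon[\kappa]^\gamma\to Y$ is constant on $[H]^\gamma$ for
some $H\in[\kappa]^\kappa$. We omit $Y$ when $Y=2$. An uncountable cardinal
$\kappa$ is a \emph{weak partition cardinal} iff $\kappa\to(\kappa)^\gamma$ for
all $\gamma<\kappa$. It is a \emph{strong partition cardinal} iff
$\kappa\to(\kappa)^\kappa$. For $H\sub\kappa$, $\Lim H$ is the set of nonzero
limit points of $H$ below $\kappa$.

A \emph{$\kappa$-Borel code} consists of a nonempty wellfounded tree on $\kappa$
and, for each terminal node $s$, a set $U_s$ of bounded subsets of $\kappa$. Let
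$f\in[\kappa]^\kappa$. A terminal node $s$ \emph{accepts} $f$ iff
$f\cap\beta\in U_s$ for some $\beta<\kappa$. Any other node accepts $f$ iff none
of its immediate successors does. The code colours $f$ according to whether the
root accepts $f$. A \emph{$\kappa$-Borel family} is a family of such codes
indexed by $\RR$. A set $H\in[\kappa]^\kappa$ is \emph{homogeneous} for the
family iff each of its colourings is constant on $[H]^\kappa$.

\section{Main Results}

A boldface pointclass is \emph{inductive-like} iff it is nonselfdual, is closed
under both real quantifiers, and has the scale property. Our hypothesis is the
following.
\begin{itemize}
\item[$(*)$] $\ZF+\DC+\AD^++V=L(\pow(\RR))$ holds, $\Gamma$ is inductive-like,
$\Delta=\Gamma\cap\check\Gamma$, and every set of reals which is ordinal
definable from a member of $\Delta$ belongs to $\Delta$.
\end{itemize}
Under $(*)$, we write $\theta$ for the supremum of the lengths of the
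prewellorderings in $\Delta$.

\begin{thm}\label{main}
Assume $(*)$. There is an inner model $M$ such that $\RR\sub M$,
$\pow(\RR)^M=\Delta$, $\Theta^M=\theta$, and the following hold in $M$:
\begin{itemize}
\item[\textup{(a)}] $\ZF+\DC+\AD_\RR$.
\item[\textup{(b)}] $\Theta$ is a weak partition cardinal. In fact,
$\Theta\to(\Theta)^\gamma_{\pow(\RR)}$ for all $\gamma<\Theta$.
\item[\textup{(c)}] Every $\Theta$-Borel family has a homogeneous set.
\end{itemize}
\end{thm}

Part (c) is an analogue at $\Theta$ of the Galvin--Prikry theorem \cite{GP}.
Every $\delta<\Theta$ injects into $\pow(\RR)$, so (b) includes
$\Theta\to(\Theta)^\gamma_\delta$ for all $\gamma,\delta<\Theta$.

The \emph{Largest Suslin Axiom}, $\LSA$, asserts that $\AD^+$ holds and that for
some $\alpha$, the Solovay sequence ends with $\Theta=\theta_{\alpha+1}$ and
$\theta_\alpha$ is the largest Suslin cardinal.

\begin{cor}\label{con}
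If $\ZFC+$``there is a Woodin limit of Woodin cardinals'' is consistent, then so
is $\ZF+\DC+\AD_\RR+$``$\Theta$ is a weak partition cardinal''.
\end{cor}

\begin{proof}
By Sargsyan and Trang \cite{ST}, the hypothesis gives the consistency of
$\ZF+\LSA+V=L(\pow(\RR))$. We check that this theory implies $(*)$. Since
$\Theta=\theta_{\alpha+1}$, every set is ordinal definable from a real and a
fixed set of reals. So $\DC$ follows from $\DC_\RR$, which is part of $\AD^+$.
Let $\Gamma$ be the class of Suslin sets. Because $\theta_\alpha$ is the largest
Suslin cardinal, $\Gamma$ is inductive-like and $\Delta$ consists of the sets of
Wadge rank ${<}\theta_\alpha$ (see \cite[Section 3]{J} and \cite{L}). Because
$\theta_\alpha$ is on the Solovay sequence, $\Delta$ is closed under ordinal
definability.
\end{proof}

\begin{cor}
In $M$, for every infinite regular $\rho<\Theta$, the $\rho$-closed unbounded
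subsets of $\Theta$ generate a normal ultrafilter which is closed under
intersections indexed by $\RR$.
\end{cor}

\begin{proof}
Given subsets $\langle S_x\rangle_{x\in\RR}$ of $\Theta$, colour
$q\in[\Theta]^\rho$ by $\{x:\sup q\in S_x\}$. Let $H$ be homogeneous. Then
$\{\sup q:q\in[H]^\rho\}$ is $\rho$-closed and unbounded, and each $S_x$ either
contains it or is disjoint from it. Normality follows from
$\Theta\to(\Theta)^{\rho+\rho}$ by Kleinberg's theorem \cite{Kl}.
\end{proof}

\begin{rem}\label{rem:limits}
In $V$, $\theta$ is a strong partition cardinal. However, one cannot prove
Theorem \ref{main} by arranging that every club of $\theta$ has a subclub in
$M$. For suppose this holds, and colour $f\in[\theta]^\theta$ according to
whether $f\in M$. By Fact \ref{f:kkmw} below, there is $H\in M$ of size $\theta$
with $[H]^\theta\sub M$. Then $\pow(\theta)\sub M$, so $M$ contains the tree of
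a scale on a complete $\Gamma$ set, and $\Theta^M>\theta$.

Our model instead has a base for its club filter, modulo bounded sets, of size
$\om_1$. As a result $\Theta\to(\Theta)^\Theta$ fails there, as we verify at the
end of the paper. So some restriction on the colourings is needed in
\ref{main}(c).
\end{rem}

\begin{ques}
Can $\ZF+\DC+\AD$ hold together with $\Theta\to(\Theta)^\Theta$, or together
with a weak partition cardinal above $\Theta$?
\end{ques}

We will obtain $M$ by adjoining to $\Delta$ the countable initial segments of an
$\om_1$-sequence of clubs of $\theta$, each much thinner than its predecessors.
The sequence will be typical for the measure given by the next lemma. For
$Z\sub\om_1\times\theta$, $k,\lambda<\om_1$ and $\beta<\theta$, let
\begin{align*}
Z(k)&=\{\alpha:(k,\alpha)\in Z\}, & Z\rest\lambda&=Z\cap(\lambda\times\theta),\\
Z^{\leq\beta}&=Z\cap(\om_1\times(\beta+1)), & Z^{>\beta}&=Z\setminus Z^{\leq\beta}.
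\end{align*}
Say that $Z$ is \emph{bounded} iff $Z=Z^{\leq\beta}$ for some $\beta<\theta$.

\begin{lem}\label{measure}
Assume $(*)$. There is an ordinal definable, $\theta$-complete ultrafilter $\mu$
on $\pow(\om_1\times\theta)$ such that:
\begin{itemize}
\item[\textup{(a)}] If $X_\beta\in\mu$ for each $\beta<\theta$, then
\[ \{Z:Z^{>\beta}\in X_\beta\text{ for all }\beta<\theta\}\in\mu. \]
\item[\textup{(b)}] Let $\lambda<\om_1$. For each $W\sub\lambda\times\theta$ let
$\cC_W$ be a nonempty family of clubs of $\theta$, closed under passing to
subclubs. Then
\[ \{Z:Z(\lambda)\in\cC_{Z\rest\lambda}\}\in\mu. \]
\end{itemize}
\end{lem}

We prove this in Section 3. In Section 4 we use Vop\v{e}nka's theorem to show
that, for definable families, $\mu$ is also closed under intersections indexed
by $\RR$. It follows that a typical sequence of clubs defines no new sets of
reals. It also follows that every Borel family in $M$ depends on only countably
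many of the clubs, and the next club then supplies a homogeneous set.

\section{A measure on sequences of clubs}

From now on we assume $(*)$. We use the following known results.

\begin{fact}[see {\cite[Section 2]{J}} and \cite{M}]\label{f:basic}
The cardinal $\theta$ is regular and greater than $\om_1$, and $\Delta$ consists
of the sets of Wadge rank ${<}\theta$. The class $\Gamma$ is closed under
wellordered unions, and $\Delta$ is closed under wellordered unions of length
${<}\theta$. There is a complete $\Gamma$ set $P$ with a $\Gamma$-norm
$a\mapsto|a|$ onto $\theta$, and $\{a\in P:|a|\leq\gamma\}\in\Delta$ for each
$\gamma<\theta$. Moreover:
\begin{itemize}
\item[\textup{(a)}] \textup{(Recursion theorem.)} There is
$G\sub\RR\times\RR^3$ in $\Gamma$ with the following property. For every
$A\sub\RR\times\RR^3$ in $\Gamma$ there is a continuous $r$ with $G_{r(z)}=A_z$
for all $z$, and there is $y$ with $G_y=A_y$.
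\item[\textup{(b)}] \textup{(Coding lemma.)} If $\langle
S_\beta\rangle_{\beta<\theta}$ are nonempty sets of reals, there is $E\in\Gamma$
such that $E\sub\{(a,\sigma):a\in P\wedge\sigma\in S_{|a|}\}$ and
$\{|a|:\exists\sigma\,(a,\sigma)\in E\}=\theta$.
\end{itemize}
\end{fact}

In particular, $\Delta$ is ordinal definable, and every set in $\Gamma$ is the
union of an increasing $\theta$-sequence of sets in $\Delta$.

A set $f\in[\theta]^\theta$ has the \emph{correct type} iff its enumeration is
everywhere discontinuous and has uniform cofinality $\om$. If $\langle
c_\xi\rangle_{\xi<\theta}$ enumerates a club $C$, let
$C^\circ=\{c_{\om\cdot\xi+\om}:\xi<\theta\}$. Every member of
$[C^\circ]^\theta$ has the correct type.

\begin{fact}[\cite{KKMW}; see also {\cite[Section 2]{J}}]\label{f:kkmw}
For every $c\colon[\theta]^\theta\to2$ there is a club $C\sub\theta$ such that
$c$ is constant on the members of $[C]^\theta$ of the correct type.
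\end{fact}

We call such a $C$ a \emph{homogeneous club} for $c$. Its subclubs are then
homogeneous clubs as well.

\begin{fact}[Woodin; see \cite{CK}]\label{f:borel}
If $S$ is a set of ordinals and $B\sub\RR$ is $\OD_S$, then there are a set of
ordinals $T\in\HOD_S$ and a formula $\varphi$ such that
$B=\{x:L[T,x]\models\varphi(T,x)\}$.
\end{fact}

\begin{rem}\label{bdd}
Let $Y\in\Delta$ and let $g\colon Y\to\theta$ have all its fibres in $\Delta$.
Then $g$ is bounded.

Proof: The relations $g(x)<g(y)$ and $g(x)\leq g(y)$ are wellordered unions of
$\Delta$ sets, so both are in $\Gamma$. So the prewellordering induced by $g$ is
in $\Delta$, and the range of $g$ has ordertype ${<}\theta$. But $\theta$ is
regular.
\end{rem}

Order $J=\om_1\times\theta$ lexicographically. For a function $v\colon
J\to\theta$ let
\[ C(v)=\{(k,\alpha)\in J:\alpha\text{ is a nonzero limit ordinal and }
v(k,\beta)<\alpha\text{ for all }\beta<\alpha\}. \]
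Each $C(v)(k)$ is a club, and it depends only on $v(k,\cdot)$.

\begin{rem}\label{same}
Suppose that $v(k,\beta)\leq w(k,\beta)\leq v(k,\beta+1)$ for all
$\beta<\theta$. Then $C(v)(k)=C(w)(k)$.
\end{rem}

\begin{dfn}
A \emph{clock} is a family $v=\langle v_z\rangle_{z\in\RR}$ of partial functions
from $J$ to $\theta$ such that
\[ \{z:v_z(i)=\gamma\}\in\Delta\quad\text{for all }i\in J\text{ and }\gamma<\theta. \]
We also allow clocks indexed by $\RR^n$, which we identify with $\RR$. For
partial functions $v,w$, we write $w\succeq v$ iff they have the same domain and
$w(i)\geq v(i)$ on it.
\end{dfn}

A maximum or supremum of values of clocks is understood to be defined just when
all of those values are. If the values are indexed by a $\Delta$ set of reals,
their supremum is less than $\theta$, by \ref{bdd}. Since $\Delta$ is closed
under real quantifiers and short wellordered unions, such suprema again define
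clocks.

\begin{lem}\label{universal}
There is a clock $u$ such that for every clock $v$:
\begin{itemize}
\item[\textup{(a)}] there is a continuous $r$ such that $u_{r(z)}\succeq v_z$
for all $z$;
\item[\textup{(b)}] there is $y$ such that $u_y\succeq v_y$.
\end{itemize}
\end{lem}

\begin{proof}
Write the set $G$ of \ref{f:basic}(a) as an increasing union of $\Delta$ sets
$G^\gamma$, for $\gamma<\theta$. Let $u_y(k,\beta)$ be the least $\gamma$, if
there is one, for which there are $a,b,c\in P$ with
\[ |a|=k,\quad |b|=\beta,\quad |c|\leq\gamma,\quad (y,a,b,c)\in G^\gamma. \]
This is a clock. Given a clock $v$, let
\[ A=\{(z,a,b,c):a,b,c\in P\text{ and }v_z(|a|,|b|)=|c|\}. \]
Then $A$ is a wellordered union of $\Delta$ sets, so $A\in\Gamma$. Whenever
$G_y=A_z$ we have $u_y\succeq v_z$. Now apply \ref{f:basic}(a).
\end{proof}

Fix such a clock $u$.

\begin{dfn}\label{d:large}
Let $X\sub\pow(J)$ and let $v,w$ be clocks. We say that $w$ \emph{answers $v$
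in $X$} iff for every $z$:
\begin{itemize}
\item[(i)] if $v_z$ is defined at every $i'\leq i$, then $w_z(i)$ is defined and
$w_z(i)\geq v_z(i)$;
\item[(ii)] if $v_z$ is total then $C(w_z)\in X$.
\end{itemize}
We say that $X$ is \emph{large} iff every clock has an answer in $X$. Let $\mu$
be the family of large sets.
\end{dfn}

The definition mentions neither $u$ nor $P$. So $\mu$ is ordinal definable,
although these objects are not. Clearly $\mu$ is closed under supersets.

The game below has the form introduced by Martin for proving partition
properties. The use of the recursion theorem to intersect large sets follows the
construction of measures on $\delta^2_1$ presented by Koellner and Woodin
\cite{KoW}.

Given $X\sub\pow(J)$, let $\mathcal G(X)$ be the following integer game. Player
I produces $y$ and player II produces $y'$. Let $v=\max(u_y,u_{y'})$. If $v$ is
total, then I wins iff $C(v)\in X$. Otherwise let $i$ be least such that $v(i)$
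is undefined; then I wins iff $u_y(i)$ is defined. We regard a strategy $\sigma$
for either player as a continuous map from the opponent's real to that player's
real, and we let
\[ w^\sigma_y=\max(u_y,u_{\sigma(y)}). \]
This is a clock in the pair $(\sigma,y)$.

\begin{lem}\label{game}
Exactly one of $X$ and $\pow(J)\setminus X$ is large. If $X$ is large, there is
a strategy $\sigma$ for player \textup{I} such that $w^\sigma$ answers $u$ in
$X$.
\end{lem}

\begin{proof}
Let $\sigma$ be a winning strategy in $\mathcal G(X)$. Let $X'=X$ if $\sigma$ is
for I, and let $X'=\pow(J)\setminus X$ otherwise. Suppose $u_y$ is defined at
every $i'\leq i$. Then so is $u_{\sigma(y)}$, since otherwise the player
following $\sigma$ would lose against $y$. It follows that $w^\sigma$ answers
$u$ in $X'$. Given any clock $v$, take $r$ as in \ref{universal}(a). Then
$\langle w^\sigma_{r(z)}\rangle_{z\in\RR}$ answers $v$ in $X'$. So $X'$ is
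large.

It remains to see that any two large sets $X_0,X_1$ meet. Let $w^n$ answer $u$
in $X_n$. By \ref{universal}(b) there is $y$ with $u_y\succeq v_y$, where
\[ v_y(k,\beta)=\sup\{w^n_y(k,\beta'):n<2,\ \beta'<\beta\}. \]
If $u_y$ is defined below $i$, then so are $w^0_y$ and $w^1_y$, and hence
$u_y(i)$ is defined. So $u_y$ is total. By \ref{same},
$C(w^0_y)=C(u_y)=C(w^1_y)$, and this set belongs to $X_0\cap X_1$.
\end{proof}

Consequently, a set is large iff it meets every large set.

\begin{proof}[Proof of Lemma \ref{measure}]
We first prove (a). Let $Y$ be large, and let $w$ answer $u$ in $Y$. We must
find $Z\in Y$ with $Z^{>\beta}\in X_\beta$ for all $\beta$.

Let $S_\beta$ be the set of strategies $\sigma$ for I such that $w^\sigma$
answers $u$ in $X_\beta$. Take $E$ as in \ref{f:basic}(b), and write it as an
increasing union of $\Delta$ sets $E^\gamma$. For each $\beta$ let
\[ E_\beta=\{(a,\sigma)\in E^\gamma:|a|=\beta\}, \]
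where $\gamma$ is least making this set nonempty. Then $E_\beta\in\Delta$. By
\ref{universal}(a) there is a continuous $r$ such that for all $y\in\RR$ and
$a\in P$,
\[ u_{r(y,a)}\succeq\max(u_y,|a|). \]
Let $v_y(k,\gamma)$ be the supremum of all the values
\[ w_y(k,\gamma')\quad\text{and}\quad w^\sigma_{r(y,a)}(k,\gamma'),
\qquad\text{for }\gamma'<\gamma\text{ and }(a,\sigma)\in\bigcup_{\beta<\gamma}E_\beta. \]
The last union is in $\Delta$, so $v$ is a clock. Fix $y$ with $u_y\succeq v_y$.

Suppose $u_y$ is defined below $i$. Then so is $u_{r(y,a)}$ for every $a\in P$.
By \ref{d:large}(i), all the values entering into $v_y(i)$ are defined, and so
$u_y(i)$ is defined. Thus $u_y$ is total. Let $Z=C(u_y)$. By \ref{same},
$Z=C(w_y)\in Y$.

Now fix $\beta$ and $(a,\sigma)\in E_\beta$, and let $t=w^\sigma_{r(y,a)}$. Then
$t$ is total and $C(t)\in X_\beta$. Since $t\geq\max(u_y,\beta)$, we have
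$C(t)\sub Z^{>\beta}$. Conversely, let $(k,\alpha)\in Z^{>\beta}$ and
$\gamma'<\alpha$. Choose $\gamma<\alpha$ above $\gamma'$ and $\beta$. Then
\[ t(k,\gamma')\leq u_y(k,\gamma)<\alpha. \]
So $(k,\alpha)\in C(t)$. Therefore $Z^{>\beta}=C(t)\in X_\beta$, proving (a).

Next we prove $\theta$-completeness; with \ref{game}, this also shows that $\mu$
is an ultrafilter. Let $\eta<\theta$, and let $Y$ and $\langle
X_\beta\rangle_{\beta<\eta}$ be large. Put $X_\beta=Y$ for $\beta\geq\eta$. The
set $\{Z:Z^{\leq\eta}=\emptyset\}$ is large, since $\max(v,\eta)$ answers $v$ in
it. By (a) and \ref{game}, it contains some $Z$ with $Z^{>\beta}\in X_\beta$ for
all $\beta$. But $Z^{>\beta}=Z$ for $\beta\leq\eta$. So
$\bigcap_{\beta<\eta}X_\beta$ meets $Y$, as required.

Finally we prove (b). Let $Y$ be large. Define a clock indexed by pairs of reals
by
\[ v_{y,x}(k,\beta)=\begin{cases}
u_y(k,\beta)&\text{if }k<\lambda,\\
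u_x(k,\beta)&\text{if }k\geq\lambda,
\end{cases} \]
and let $w$ answer $v$ in $Y$. For $k<\lambda$ let
\[ v'_y(k,\beta)=\sup\{w_{y,x}(k,\beta'):x\in\RR,\ \beta'<\beta\}, \]
and for $k\geq\lambda$ let $v'_y(k,\beta)=0$. Fix $y$ with $u_y\succeq v'_y$.
The set $\lambda\times\theta$ is an initial segment of $J$, and $v_{y,x}$ agrees
with $u_y$ on it. So by induction as before, $u_y$ is total and every $w_{y,x}$
is defined on $\lambda\times\theta$. Let $W=C(u_y)\rest\lambda$.

Only now choose a club $K\in\cC_W$. By \ref{universal}(a), applied to a clock
which does not depend on its index, there is $x$ such that $u_x$ is total and
\[ u_x(\lambda,\beta)\geq\min(K\setminus(\beta+1))\quad\text{for all }\beta<\theta. \]
Then $v_{y,x}$ is total, so $Z=C(w_{y,x})$ belongs to $Y$. By \ref{same},
$Z\rest\lambda=W$, and by the choice of $x$, $Z(\lambda)$ is a subclub of $K$.
So $Z(\lambda)\in\cC_{Z\rest\lambda}$. Thus the set in (b) meets $Y$.
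\end{proof}

\section{Main proofs}

We write ``almost all $Z$'' with reference to $\mu$. We call a set
\emph{$\Delta$-definable} iff it is ordinal definable from a member of $\Delta$.
By $(*)$, every $\Delta$-definable set of reals is in $\Delta$.

For $\beta<\theta$, let $D_\beta$ be the closure under ordered pairs of
\[ \RR\ \cup\ \{A\sub\RR:A\text{ has Wadge rank}\leq\beta\}\ \cup\ \pow(\beta)\
\cup\ \pow(\om_1\times(\beta+1)). \]
Let $D=\bigcup_{\beta<\theta}D_\beta$. By Wadge's lemma and the coding lemma,
there is a $\Delta$-definable surjection of $\RR$ onto each $D_\beta$. In
particular, each member of $D$ is $\Delta$-definable. Sets of reals and subsets
of $\theta$ are subsets of $D$. We also regard a $\theta$-Borel family as a
subset of $D$, by listing the tuples $(0,x,s)$ with $s$ a node of the $x$th
tree, and the tuples $(1,x,s,q)$ with $q$ in the set attached to that node.

\begin{lem}\label{small}
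\textup{(a)} Every set in $\Delta$ is the projection of a tree on
$\om\times\gamma$ for some $\gamma<\theta$.

\textup{(b)} Let $S$ be a bounded subset of $\theta$. Then the $\OD_S$ sets of
reals, in their canonical wellorder, have ordertype ${<}\theta$.
\end{lem}

\begin{proof}
A $\Gamma$-scale on a set in $\Delta$ has all its prewellorderings in $\Delta$.
As $\theta$ is regular, this gives (a).

For (b), consider the relation ``$y$ is not $\OD_{S,x}$''. It is
$\Delta$-definable, and by $\AD$ all its sections are nonempty. So it is
uniformized by a total function $B$ with graph in $\Gamma$, and hence in
$\Delta$. For no real $x$ is $B$ in $\OD_{S,x}$, since then $B(x)$ would be too.
By Wadge's lemma, every $\OD_S$ set of reals is therefore a continuous preimage
of $B$. This gives a $\Delta$-definable map of $\RR$ onto the ordertype in
question. The induced prewellordering is in $\Delta$, so it has length
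${<}\theta$.
\end{proof}

\begin{lem}\label{constant}
Every $\Delta$-definable function $\Phi\colon\pow(J)\to\pow(\RR)$ is constant
almost everywhere.
\end{lem}

\begin{proof}
By \ref{small}(a), $\Phi$ is $\OD_S$ for some bounded $S\sub\theta$. Let $\BB$
be the set of nonempty $\OD_S$ sets of reals, ordered by inclusion. By
\ref{small}(b), we may identify $\BB$ with a poset in $\HOD_S$ whose domain is
an ordinal $\eta<\theta$.

We claim that for almost all $Z$,
\[ \pow(\eta)\cap\HOD_{S,Z}\sub\HOD_S. \tag{$\dagger$} \]
Otherwise, for almost all $Z$ let $b(Z)$ be the least counterexample in the
canonical wellorder of $\HOD_{S,Z}$. By $\theta$-completeness, $b(Z)$ has a
constant value $b\sub\eta$ almost everywhere. Now $\xi\in b$ iff $\xi\in b(Z)$
for almost all $Z$, and $\mu$ is ordinal definable. So $b\in\HOD_S$, a
contradiction.

Fix $Z$ satisfying $(\dagger)$. By Vop\v{e}nka's theorem, for every real $x$ the
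filter $G_x=\{B\in\BB:x\in B\}$ is generic over $\HOD_S$, and it interprets a
fixed name $\dot x$ as $x$. By $(\dagger)$, $G_x$ is also generic over
$\HOD_{S,Z}$. By \ref{f:borel}, there are $T\in\HOD_{S,Z}$ and $\varphi$ such
that
\[ \Phi(Z)=\{x:L[T,x]\models\varphi(T,x)\}. \]
Let $x\in\Phi(Z)$. Some $B\in G_x$ forces over $\HOD_{S,Z}$ that
$L[T,\dot x]\models\varphi(T,\dot x)$. For each $x'\in B$ we have $B\in G_{x'}$,
so $B\sub\Phi(Z)$. Therefore
\[ \Phi(Z)=\bigcup\{B\in\BB:B\sub\Phi(Z)\}. \]
By $\theta$-completeness again, the subset of $\BB$ on the right is the same for
almost all $Z$.
\end{proof}

\begin{cor}\label{diag}
Let $\langle Y_d\rangle_{d\in D}$ be a $\Delta$-definable family of sets in
$\mu$. Then for almost all $Z$,
\[ Z^{>\beta}\in Y_d\quad\text{for all }\beta<\theta\text{ and }d\in D_\beta. \]
\end{cor}

\begin{proof}
Fix $\beta$ and a $\Delta$-definable surjection $e\colon\RR\to D_\beta$. By
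\ref{constant}, the set $\{x:Z\in Y_{e(x)}\}$ is the same for almost all $Z$.
Each real belongs to it for almost all $Z$, so its constant value is $\RR$. Thus
$\bigcap_{d\in D_\beta}Y_d\in\mu$. Now apply \ref{measure}(a).
\end{proof}

\begin{dfn}
For $Z\sub J$ let
\[ I(Z)=\{(Z\mathbin{\triangle}p)\rest\lambda:\lambda<\om_1\text{ and }p\sub
J\text{ is bounded}\}. \]
Let $M(Z)$ be the class of sets which are hereditarily ordinal definable from
the parameter $I(Z)$ and finitely many members of $I(Z)\cup\Delta$.
\end{dfn}

By the usual argument for $\HOD$, $M(Z)$ is an inner model of $\ZF$. It contains
$D$ and each $Z\rest\lambda$, and it depends only on $I(Z)$. Each of its members
is ordinal definable from $I(Z)$, $Z\rest\lambda$ and $A$, for some
$\lambda<\om_1$ and $A\in\Delta$.

The set $I(Z)$ is unchanged by bounded alterations of $Z$. This lets us
eliminate it from definitions of subsets of $D$, much as in Feferman's symmetric
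model \cite{F}, with $\mu$ taking the place of forcing.

\begin{lem}\label{local}
Let $\lambda<\om_1$. Let $\cX\colon\pow(J)\times\Delta\to\pow(D)$ be ordinal
definable, and suppose that $\cX(Z,A)$ depends only on $I(Z)$, $Z\rest\lambda$
and $A$. Then there is an ordinal definable function $F$ such that for almost
all $Z$, for all $A\in\Delta$:
\begin{itemize}
\item[\textup{(a)}] $\cX(Z,A)\cap D_\beta$ is $\Delta$-definable for each
$\beta<\theta$;
\item[\textup{(b)}] $\cX(Z,A)=F(Z\rest\lambda,A)$.
\end{itemize}
\end{lem}

\begin{proof}
For bounded $p\sub J$ and $A\in\Delta$ let
\[ \cX^*(p,A)=\{d\in D:d\in\cX(p\cup Z,A)\text{ for almost all }Z\}. \]
We have $I(p\cup Z)=I(Z)$ and $(p\cup
Z)\rest\lambda=(p\rest\lambda)\cup(Z\rest\lambda)$. Hence
\[ \cX^*(p,A)=\cX^*(p\rest\lambda,A). \tag{1} \]
For each triple $(p,A,d)$, the set
\[ \{Z:d\in\cX(p\cup Z,A)\iff d\in\cX^*(p,A)\} \]
is in $\mu$. Apply \ref{diag} to this family, and evaluate at $Z^{>\beta}$ with
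$p=Z^{\leq\beta}$. We find that for almost all $Z$, whenever $A\in\Delta\cap
D_\beta$,
\[ \cX(Z,A)\cap D_\beta=\cX^*(Z^{\leq\beta},A)\cap D_\beta. \tag{2} \]
Since $Z^{\leq\beta}$ is $\Delta$-definable, (2) gives (a). For
$W\sub\lambda\times\theta$ let
\[ F(W,A)=\{d\in D:d\in\cX^*(W^{\leq\beta},A)\text{ for all sufficiently large
}\beta<\theta\}. \]
Then (b) follows from (1) and (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Say that $\cY\sub D$ is \emph{bad for $Z$} iff one of the following holds:
\begin{itemize}
\item[(i)] $\cY\sub\RR$ and $\cY\notin\Delta$;
\item[(ii)] $\cY$ is a $\theta$-Borel family, and no $H\in M(Z)$ is homogeneous
for it in $V$;
\item[(iii)] $\cY\in[\theta]^\theta$, and $Z(k)\setminus\Lim\cY$ is unbounded
in $\theta$ for every $k<\om_1$.
\end{itemize}
Whether $\cY$ is bad for $Z$ depends only on $\cY$ and $I(Z)$. Clause (iii) is
needed only for Remark \ref{rem:limits}.

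\begin{claim}\label{nobad}
For almost all $Z$, no member of $M(Z)$ is bad for $Z$.
\end{claim}

\begin{proof}
Suppose not. Since $\mu$ is $\theta$-complete and $\om_1<\theta$, we can fix
$\lambda<\om_1$ such that for almost all $Z$, some bad set is ordinal definable
from $I(Z)$, $Z\rest\lambda$ and a member of $\Delta$. Let $\cX(Z,A)$ be the
least bad set in the canonical wellorder of the sets ordinal definable from
$I(Z)$, $Z\rest\lambda$ and $A$. If there is none, let $\cX(Z,A)=\emptyset$.
Then \ref{local} applies; let $F$ be the function it gives.

For bounded $p\sub J$, $A\in\Delta$ and $x\in\RR$, let $Y_{p,A,x}$ be the set of
all $Z$ such that $Z(\lambda)$ is a club and, with $\cY=F((p\cup
Z)\rest\lambda,A)$:
\begin{itemize}
\item if $\cY$ is a $\theta$-Borel family, then $Z(\lambda)$ is a homogeneous
club for its $x$th colouring;
\item if $\cY\in[\theta]^\theta$, then $Z(\lambda)\sub\Lim\cY$.
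\end{itemize}
For fixed $p$ and $A$, the set $\cY$ depends only on $Z\rest\lambda$. So
$Y_{p,A,x}\in\mu$, by \ref{f:kkmw} and \ref{measure}(b). The family of these
sets is ordinal definable.

Choose $Z$ satisfying the conclusion of \ref{diag} for this family and the
conclusion of \ref{local}, and such that $\cY=\cX(Z,A)$ is bad for $Z$, for some
$A\in\Delta$. Fix $\beta$ with $A\in D_\beta$. Let $p=Z^{\leq\beta}$ and
$K=Z(\lambda)\setminus(\beta+1)$. Then $Z^{>\beta}\in Y_{p,A,x}$ for every real
$x$, and
\[ Z^{>\beta}(\lambda)=K,\qquad F((p\cup Z^{>\beta})\rest\lambda,A)=F(Z\rest\lambda,A)=\cY. \]

If $\cY\sub\RR$, then $\cY\in\Delta$ by \ref{local}(a). If $\cY$ is a
$\theta$-Borel family, then $K$ is a homogeneous club for each of its
colourings. So $K^\circ$ is homogeneous for $\cY$, and $K^\circ\in M(Z)$. If
$\cY\in[\theta]^\theta$, then $K\sub\Lim\cY$. Thus $\cY$ is not bad for $Z$, a
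contradiction.
\end{proof}

By \ref{measure}(b) and $\theta$-completeness, almost all $Z$ also have the
property that each $Z(k)$ is a club and
\[ Z(l)\sub\Lim\Lim Z(k)\quad\text{whenever }k<l<\om_1. \tag{3} \]
Fix such a $Z$ which is as in Claim \ref{nobad}, and let $M=M(Z)$. By clause
(i), $\pow(\RR)^M=\Delta$. Hence $M\models\AD$ and $\Theta^M=\theta$.

\begin{claim}
$M\models\DC$.
\end{claim}

\begin{proof}
Let $R\in M$ be a binary relation on a set in which every element has an
$R$-successor, and let $x_0$ be an element of that set. By $\DC$ in $V$, choose
$\lambda_n<\om_1$, $A_n\in\Delta$ and $x_{n+1}$, for $n<\om$, such that
$x_{n+1}$ is the least $R$-successor of $x_n$ which is ordinal definable from
$I(Z)$, $Z\rest\lambda_n$ and $A_n$. Since $\Delta$ is closed under countable
joins, one set $A\in\Delta$ codes the sequence
$\langle\lambda_n,A_n\rangle_{n<\om}$. Let $\lambda=\sup_n\lambda_n<\om_1$. Then
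$\langle x_n\rangle_{n<\om}$ is ordinal definable from $R$, $x_0$, $I(Z)$,
$Z\rest\lambda$ and $A$. So it belongs to $M$.
\end{proof}

By \ref{small}(a), every set of reals is Suslin in $M$. By the theorem of Martin
and Woodin, $\ZF+\DC+\AD+$``every set of reals is Suslin'' implies $\AD_\RR$
(see \cite{L}). This proves \ref{main}(a).

A $\theta$-Borel family of $M$ is one of $V$, and its colourings are computed in
the same way in both models. So \ref{main}(c) follows from clause (ii).

For \ref{main}(b), work in $M$. Let $\gamma<\Theta$ and
$c\colon[\Theta]^\gamma\to\pow(\RR)$. For each real $x$, take the code with a
single node, to which we attach the set $\{q\in[\Theta]^\gamma:x\in c(q)\}$.
This code accepts $f$ iff $x\in c(q)$, where $q$ consists of the first $\gamma$
elements of $f$. Let $H$ be homogeneous for the resulting family. Since $\Theta$
is regular, each $q\in[H]^\gamma$ is an initial segment of a member of
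$[H]^\Theta$. So for each $x$, the truth value of ``$x\in c(q)$'' is the same
for all $q\in[H]^\gamma$. That is, $c$ is constant on $[H]^\gamma$.
\end{proof}

It remains to verify the last assertion of Remark \ref{rem:limits}, that
$\Theta\to(\Theta)^\Theta$ fails in $M$. Let $c(f)=1$ iff $\Lim f$ agrees with
some $\Lim Z(k)$ modulo a bounded set. This colouring is definable from $I(Z)$,
so its restriction to $M$ is in $M$.

Let $H\in[\theta]^\theta\cap M$. By clause (iii), some tail $K$ of some
$Z(\lambda)$ is contained in $\Lim H$. For a club $C\sub K$ let
\[ f_C=\{\min(H\setminus(\alpha+1)):\alpha\in C\}. \]
Then $f_C\in[H]^\theta$ and $\Lim f_C=\Lim C$, so $c(f_K)=1$. On the other hand,
$c(f_{\Lim K})=0$. For by (3), if $k\leq\lambda$ then $\Lim Z(k)$ contains $\Lim
K$, and so has unboundedly many points outside $\Lim\Lim K$. If $k>\lambda$,
then $\Lim\Lim K$ contains a tail of $Z(k)$, and so has unboundedly many points
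outside $\Lim Z(k)$. Both $f_K$ and $f_{\Lim K}$ are in $M$, so $H$ is not
homogeneous there.

\end{document}
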